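\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\MulC}{\textsc{Multicut}\xspace}
\newcommand{\DMulC}{\textsc{Dir-MulC}\xspace}
\newcommand{\UMulC}{\textsc{Undir-MulC}\xspace}
\newcommand{\DMulCH}{\textsc{Dir-MulC}-$H$\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Multicut and the Demand Graph without Labeling Relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of Multicut consists of a weighted supply graph $G$ and a
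demand graph $H$, and asks for a cheapest set of edges of $G$ whose
removal disconnects every pair joined in $H$. Chekuri and Madan proved
that for every fixed directed bipartite $H$, under the Unique Games
Conjecture, no efficient algorithm beats the worst-case flow-cut gap
of $H$. Their proof passes through three linear programs and then
invokes a general hardness theorem for constraint satisfaction.

We give a short direct proof. An arbitrary gap instance is combined
with a unique game in one graph, whose optimum is bounded above and
below by linear functions of the value of the game. The only analytic
tool is a weak form of the Kahn--Kalai--Linial theorem on the Boolean
cube, whose half-page proof we include. In a separate section we
reprove the main undirected result of the same paper, a
$2$-approximation when $H$ has no large induced matching, using only
minimum cuts.
\end{abstract}

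\section{Introduction}

In the \MulC problem we are given a \emph{supply} graph $G=(V,E)$ with
non-negative edge weights $w$, and a \emph{demand} graph $H=(V_H,F)$
on a set $V_H\subseteq V$ of terminals. A set $C\subseteq E$ is a
\emph{multicut} if $G-C$ has no $s$-$t$ path for any $(s,t)\in F$. We
write $\OPT(G)$ for the least weight of a multicut. The directed and
undirected versions are called \DMulC and \UMulC. The standard
relaxation assigns lengths to the edges:
\[
\LP(G)=\min\Big\{\sum_{e\in E}w_ex_e \;:\; x\in[0,1]^E,\
\sum_{e\in P}x_e\ge1\text{ for all $(s,t)\in F$ and all $s$-$t$ paths $P$}\Big\}.
\]
The ratio $\OPT(G)/\LP(G)$ is the \emph{flow-cut gap}. It is
$O(\log|F|)$ in undirected graphs \cite{GVY96}. In directed graphs it
is at most $|F|$, since the pairs can be cut one at a time, and it can
be arbitrarily close to $|F|$ \cite{SSZ04}.

\medskip\noindent
{\bf Fixed demand graphs:} Let \DMulCH denote \DMulC with the demand
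graph fixed to be $H$, and let $\alpha_H$ be the supremum of the
flow-cut gap over its instances. As in \cite{CM17}, we call $H$
\emph{directed bipartite} if $V_H$ is the disjoint union of sets $S$
and $T$ with $F\subseteq S\times T$. Chekuri and Madan \cite{CM17}
showed that for every such $H$, beating $\alpha_H$ is hard under Khot's
Unique Games Conjecture (UGC) \cite{Khot02}. Every gap construction
for such an $H$ is thus also a hardness result.

Their proof has three parts. They first show that the relaxation above
has the same value as a labeling LP with $2^{|V_H|}$ labels. Next they
design a constraint satisfaction problem from $H$, and translate
instances and fractional solutions in both directions. Finally they
apply a theorem of Ene, Vondr\'ak and Wu \cite{EVW13}, extending work
of Manokaran, Naor, Raghavendra and Schwartz \cite{MNRS08}, that turns
a gap for the basic LP of such a problem into hardness. The reduction
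from Unique Games lies entirely inside this last theorem.

Independently, Lee \cite{Lee17} gave a direct reduction for the case
in which $H$ is a matching. It starts from the particular gap instance
of \cite{SSZ04}, and its analysis uses Mossel's invariance principle
for correlated spaces \cite{Mossel10}. Lee also asked for a more
abstract form of his conversion from gap instances to hard instances.
The two proofs suggest the following question.

\begin{question}
Can every flow-cut gap instance with a directed bipartite demand graph
be turned into a hardness result directly, with no auxiliary
relaxation and no invariance principle?
\end{question}

\subsection{Our Results}

We answer the question positively, and obtain a short proof of the
hardness theorem in its full generality.

\begin{theorem}[Chekuri and Madan \cite{CM17}]\label{thm:hardness}
Let $H$ be a fixed directed bipartite graph and let $\eps>0$. Under
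UGC, it is NP-hard to approximate \DMulCH within a factor of
$\alpha_H-\eps$.
\end{theorem}

The weaker bound of \cite{CM17} for non-bipartite $H$ is deduced there
from the statement of Theorem~\ref{thm:hardness} alone, so it inherits
the new proof. A proof of UGC has recently been announced
\cite{OpenAI26}. We do not use it, but it would remove the hypothesis
from the theorem.

Theorem~\ref{thm:hardness} accounts for most of the length of
\cite{CM17} and is our main subject. That paper also has a main result
for undirected graphs, proved by a reduction to uniform metric
labeling and the LP rounding of Kleinberg and Tardos \cite{KT02}. Here
too the labeling relaxation can be avoided. A graph is
\emph{$tK_2$-free} if none of its induced subgraphs is a matching with
$t$ edges.

\begin{theorem}[Chekuri and Madan \cite{CM17}]\label{thm:undirected}
\UMulC with a $tK_2$-free demand graph on $k$ vertices has a
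$2$-approximation whose running time is $k^{O(t)}$ times a polynomial
in the input size.
\end{theorem}

\noindent
{\bf Techniques:} For Theorem~\ref{thm:hardness} we attach a vector of
counters to each vertex of the gap instance, one counter for each
label of the game. Crossing an edge advances all counters cyclically
by its LP length. Every demand path makes each counter wrap around, so
cutting where one chosen counter wraps gives a multicut that costs
about the LP value. This is the idea of Lee's length-control tests
\cite{Lee17}, which he traces to Svensson \cite{Svensson13} and to
Guruswami and Lee \cite{GL16}.

Unlike Lee, we put no noise on these edges. We instead write the
counters in binary and add separate hypercube edges and constraint
edges, of the kind that Chawla et al.\ \cite{CKKRS06} used, together
with influences, for undirected \MulC. If the game has small value, a
multicut pays on these edges for any dependence of reachability on the
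counters, and a majority vote rounds it to a multicut of the gap
instance. Penalizing non-constant functions and then rounding is also
the plan of \cite{MNRS08,EVW13}. What is new here is the combination,
which works straight from the lengths $x_e$ of any instance, and its
analysis by one additive inequality (Lemma~\ref{lem:key}). The
analysis needs no regularity of the game and no strengthened form of
UGC.

For Theorem~\ref{thm:undirected} we apply the expansion move of
Boykov, Veksler and Zabih \cite{BVZ01} directly to multicuts.

\medskip\noindent
{\bf Organization:} Section~\ref{sec:hardness} proves
Theorem~\ref{thm:hardness}, and Section~\ref{sec:undirected}, which is
independent of it, proves Theorem~\ref{thm:undirected}. Each section
quotes one classical result. Both results are proved in the appendix.

\section{UGC-based hardness for bipartite demand graphs}\label{sec:hardness}

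A \emph{unique game} $\cU$ has a finite vertex set $U$, a label set
$[R]$, and a rational probability distribution on constraints
$(a,b,\pi)$, where $a\ne b$ are in $U$ and $\pi$ is a permutation of
$[R]$. A labeling $\lambda:U\to[R]$ satisfies the constraint if
$\lambda(b)=\pi(\lambda(a))$. The value $\val(\cU)$ is the maximum,
over all labelings, of the probability that a random constraint is
satisfied. UGC asserts that for every $\eta>0$ there is an $R$ for
which it is NP-hard to distinguish $\val(\cU)\ge1-\eta$ from
$\val(\cU)\le\eta$. Replacing $(a,b,\pi)$ by $(b,a,\pi^{-1})$ with
probability $1/2$ preserves the value, so we assume that $a$ and $b$
have the same distribution.

Fix $H=(S\cup T,F)$ with $\emptyset\ne F\subseteq S\times T$. We will
prove the following.

\begin{theorem}\label{thm:reduction}
Let $G$ be an instance of \DMulCH with rational weights summing to
$1$, and let $\delta\in(0,1)$ be rational. There is a constant $K$
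such that every unique game $\cU$, with any number $R$ of labels, can
be transformed into an instance $G'$ of \DMulCH with
\[
\OPT(G)-K\val(\cU)\;\le\;\OPT(G')\;\le\;\LP(G)+\delta+K\,(1-\val(\cU)).
\]
For fixed $G$, $\delta$ and $R$, the transformation takes polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $\rho=\alpha_H-\eps$, which we may assume is at least $1$. Choose
$G$ with $\OPT(G)>\rho\,\LP(G)$. Both sides are continuous and
homogeneous in the weights, so we can take these to be rational with
sum $1$. Choose $\delta$ with $\OPT(G)>\rho(\LP(G)+\delta)$, let $K$
be given by Theorem~\ref{thm:reduction}, and choose $\eta>0$ with
\[
\OPT(G)-K\eta>\rho\,(\LP(G)+\delta+K\eta).
\]
A $\rho$-approximation applied to $G'$ then distinguishes
$\val(\cU)\ge1-\eta$ from $\val(\cU)\le\eta$.
\end{proof}

\subsection{An inequality for Boolean functions}

Let $f:\{0,1\}^N\to\{0,1\}$, let $z$ be uniform in $\{0,1\}^N$, and
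let $z^j$ be $z$ with bit $j$ flipped. Define
\[
\dev(f)=\min\{\Ex f,\,1-\Ex f\},\qquad
\Inf_j(f)=\Pr[f(z)\ne f(z^j)],\qquad
\Inf(f)=\sum_j\Inf_j(f).
\]
Thus $\dev(f)$ is the probability that $f$ differs from its majority
value. Let $\mu_f$ be the distribution on $[N]$ given by
$\mu_f(j)=\Inf_j(f)/\Inf(f)$, or the uniform distribution if $f$ is
constant. We use the following weak form of the Kahn--Kalai--Linial
theorem, proved in Appendix~\ref{app:kkl}.

\begin{theorem}[Kahn, Kalai and Linial \cite{KKL88}]\label{thm:kkl}
For every $\gamma\in(0,1)$ there is a $\tau\in(0,1)$, independent of
$N$, such that $\dev(f)>\gamma\Inf(f)$ implies $\Inf_j(f)\ge\tau$ for
some $j$.
\end{theorem}

\begin{lemma}\label{lem:key}
For every $\gamma\in(0,1)$ there is an integer $M$ such that for all
$N$ and all $f,g:\{0,1\}^N\to\{0,1\}$,
\[
\dev(f)\;\le\;\gamma\Inf(f)+\gamma\Inf(g)+M\Pr[f\ne g]+M\sum_j\mu_f(j)\mu_g(j).
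\]
\end{lemma}

\begin{proof}
Take $M\ge4/(\gamma\tau)^2$. We may assume that each of the first
three terms is less than $\dev(f)$, and hence less than $1$. Then
Theorem~\ref{thm:kkl} gives a $j$ with $\Inf_j(f)\ge\tau$. Since
$\Pr[f\ne g]<1/M\le\tau/4$, we have
$\Inf_j(g)\ge\Inf_j(f)-2\Pr[f\ne g]\ge\tau/2$. Since $\Inf(f)$ and
$\Inf(g)$ are below $1/\gamma$, the last term is at least
$M(\gamma\tau)^2/2>1$.
\end{proof}

\subsection{From a gap instance to a hard instance}

We now prove Theorem~\ref{thm:reduction}. Let $G=(V,E)$, $n=|V|$ and
$p=|S|$. Fix a power of two $r=2^m\ge2/\delta$. Take an optimal LP
solution $x$ and put $\ell_e=\lceil rx_e\rceil\in\{0,\dots,r\}$. Then
every $s$-$t$ walk with $(s,t)\in F$ has $\ell$-length at least $r$,
and
\begin{equation}\label{eq:lengths}
\sum_{e}w_e\,\ell_e/r\le\LP(G)+\delta/2 .
\end{equation}
Put $\gamma=\delta/(8pmn)$, take $M$ from Lemma~\ref{lem:key}, and let
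$K=2pnM$. None of these constants depends on the game or on $R$.

Let $\Omega=\{0,\dots,r-1\}^R$. For $z\in\Omega$, let $z+\ell$ be the
result of adding $\ell$ modulo $r$ to every coordinate, and define
$\pi z$ by $(\pi z)_{\pi(i)}=z_i$. Writing each coordinate in binary
identifies $\Omega$ with a Boolean cube whose bits are indexed by
$[R]\times[m]$. The map $z\mapsto\pi z$ moves bit $(i,h)$ to position
$(\pi(i),h)$.

\medskip\noindent
{\bf Constructing $G'$:} The vertices of $G'$ are the triples in
$V\times U\times\Omega$, together with a new terminal $v'$ for each
$v\in S\cup T$. The demands are $(s',t')$ for $(s,t)\in F$, so the
demand graph is again $H$. For all $s\in S$, $t\in T$, $a\in U$ and
$z\in\Omega$ there are \emph{terminal edges} $s'\to(s,a,z)$ and
$(t,a,z)\to t'$, each of weight $1$.

Now draw a random constraint $(a,b,\pi)$ and an independent uniform
$z\in\Omega$. Every outcome contributes the edges below, with the
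stated weight multiplied by the probability of the outcome. The symbol
$\leftrightarrow$ stands for two opposite edges, each of that weight.
\[
\begin{array}{llll}
\text{\emph{shift edges}}&(u,a,z)\to(v,a,z+\ell_e)&\text{for }e=(u,v)\in E,&\text{weight }w_e;\\[3pt]
\text{\emph{cube edges}}&(v,a,z)\leftrightarrow(v,a,z^j)&\text{for }v\in V,\ j\in[R]\times[m],&\text{weight }2p\gamma;\\[3pt]
\text{\emph{constraint edges}}&(v,a,z)\leftrightarrow(v,b,\pi z)&\text{for }v\in V,&\text{weight }pM.
\end{array}
\]
For fixed $R$ the set $\Omega$ has constant size, so $G'$ can be built
in polynomial time.

\medskip\noindent
{\bf From a labeling to a multicut of $G'$:} Let $\lambda$ be an
optimal labeling, and call $z_{\lambda(a)}\in\{0,\dots,r-1\}$ the
\emph{height} of $(v,a,z)$. Delete each shift edge on which the height
wraps around, that is, for which $z_{\lambda(a)}+\ell_e\ge r$. Also
delete each cube or constraint edge whose ends have different heights.

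Suppose that an $s'$-$t'$ path survives for some $(s,t)\in F$. No
terminal of $G'$ has both incoming and outgoing edges, so all inner
vertices of the path are triples. Its shift edges therefore trace an
$s$-$t$ walk in $G$. A surviving shift edge for $e$ raises the height
by $\ell_e$, and surviving cube and constraint edges preserve it. So
the height rises by at least $r$ along the path, which is impossible.
The deleted edges thus form a multicut.

Since $z_{\lambda(a)}$ is uniform, a shift edge for $e$ is deleted
with probability $\ell_e/r$. A cube edge is deleted only if it flips
one of the $m$ bits of $z_{\lambda(a)}$. A constraint edge is deleted
only if $\lambda$ violates the constraint. By \eqref{eq:lengths},
\[
\OPT(G')\le\LP(G)+\delta/2+4p\gamma mn+2pnM(1-\val(\cU))
=\LP(G)+\delta+K(1-\val(\cU)).
\]

\medskip\noindent
{\bf From a multicut of $G'$ to multicuts of $G$:} Let $C$ be a
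multicut of $G'$. If $C$ contains a terminal edge, its weight is at
least $1\ge\OPT(G)$ and we are done, so assume it contains none. For
$s\in S$, $v\in V$ and $a\in U$ define $f_{s,v,a}:\Omega\to\{0,1\}$ by
\[
f_{s,v,a}(z)=1\iff\text{$s'$ can reach $(v,a,z)$ in $G'-C$},
\]
and put $\Delta_a=\sum_{s,v}\dev(f_{s,v,a})$. Then $f_{s,s,a}\equiv1$,
and $f_{s,t,a}\equiv0$ when $(s,t)\in F$. Every edge that leaves the
set reachable from some $s'$ lies in $C$. We count such edges in two
groups.

\smallskip
\emph{Shift edges.} Fix $a$. The set
$X_s=\{v\in V:\Ex f_{s,v,a}\ge1/2\}$ contains $s$ and contains no $t$
with $(s,t)\in F$. Hence the edges of $G$ that leave at least one
$X_s$ form a multicut $C_a$, and $\OPT(G)\le w(C_a)\le1$. Let
$e=(u,v)$ leave $X_s$. Both $z$ and $z+\ell_e$ are uniform, so
\[
\Pr_z\big[f_{s,u,a}(z)=1\text{ and }f_{s,v,a}(z+\ell_e)=0\big]
\ge1-\dev(f_{s,u,a})-\dev(f_{s,v,a})\ge1-\Delta_a .
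\]
The shift edges in $C$ therefore have weight at least
\begin{equation}\label{eq:shift}
\Ex_a\big[w(C_a)(1-\Delta_a)\big]\;\ge\;\OPT(G)-\Ex_a\Delta_a .
\end{equation}

\emph{Cube and constraint edges.} Fix $s$ and $v$. For a random
constraint $(a,b,\pi)$ write $f(z)=f_{s,v,a}(z)$ and
$g(z)=f_{s,v,b}(\pi z)$. The cube and constraint edges for $v$ that
leave the set reachable from $s'$ have total weight $p\,W_{s,v}$,
where
\[
W_{s,v}=\Ex\big[2\gamma\Inf(f)+M\Pr[f\ne g]\big]
=\Ex\big[\gamma\Inf(f)+\gamma\Inf(g)+M\Pr[f\ne g]\big].
\]
The second equality holds because $\pi$ only permutes bits and $a,b$
have the same distribution.

Let every vertex $c\in U$ independently draw a bit $(i,h)$ from
$\mu_{f_{s,v,c}}$ and take $i$ as its label. Given the constraint
$(a,b,\pi)$, the probability that $a$ draws $(i,h)$ and $b$ draws
$(\pi(i),h)$ is $\mu_f(i,h)\mu_g(i,h)$, and in that event the
constraint is satisfied. Hence
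$\Ex\sum_j\mu_f(j)\mu_g(j)\le\val(\cU)$, and Lemma~\ref{lem:key} gives
\[
W_{s,v}\ge\Ex_a\dev(f_{s,v,a})-M\val(\cU).
\]
For each of the $p$ sources $s$, the cube and constraint edges in $C$
have weight at least $p\sum_vW_{s,v}$. Averaging over $s$, their
weight is at least
\begin{equation}\label{eq:rest}
\sum_{s,v}W_{s,v}\;\ge\;\Ex_a\Delta_a-pnM\val(\cU).
\end{equation}
Adding \eqref{eq:shift} and \eqref{eq:rest} shows that $C$ has weight
at least $\OPT(G)-K\val(\cU)$. This proves
Theorem~\ref{thm:reduction}. \qed

\section{Local search for \UMulC with $tK_2$-free demand graphs}\label{sec:undirected}

In this section $G$ and $H$ are undirected and $n=|V|$. As in
\cite{CM17}, the hypothesis on $H$ enters only through the following
result, proved in Appendix~\ref{app:mis}.

\begin{theorem}[Balas and Yu \cite{BY89}]\label{thm:mis}
Given a $tK_2$-free graph with at most $k$ vertices, one can compute
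in $k^{O(t)}$ time a list of at most $k^{2t-2}$ independent sets that
includes all the maximal ones.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Call $X\subseteq V$ \emph{admissible} if it contains no demand pair,
and let $\partial X$ be the set of edges with exactly one end in $X$.
Given a multicut $C$ and an admissible $X$, form $C_X$ by removing
from $C$ all edges that touch $X$ and then adding $\partial X$. A path
that avoids $C_X$ either stays inside $X$, or stays outside $X$ and
avoids $C$. So $C_X$ is a multicut. The algorithm starts with $C=E$
and repeatedly replaces $C$ by a lightest $C_X$.

To find this $X$, add a new vertex $o$ to $G$. For each $e\in C$,
halve the weight of $e$ and join $o$ to both of its ends by edges of
weight $w_e/2$. In the new graph the cut around $X\cup\{o\}$ has
weight exactly $w(C_X)$. It is therefore enough to compute a minimum
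cut between $o$ and $V_H\setminus I$ for each set $I$ in the list of
Theorem~\ref{thm:mis}.

Let $X_1,\dots,X_n$ be the vertex sets of the components left by an
optimal multicut, padded with empty sets. They are admissible, every
edge touches one of them, and $\sum_iw(\partial X_i)\le2\,\OPT(G)$.
Hence
\[
\sum_{i=1}^n\big(w(C)-w(C_{X_i})\big)\ge w(C)-2\,\OPT(G).
\]
So a round replaces the excess $w(C)-2\,\OPT(G)$ by at most $1-1/n$
times itself. Scale the weights to integers. After more than
$n\ln w(E)$ rounds the excess is an integer below $1$, and so
$w(C)\le2\,\OPT(G)$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:kkl}}\label{app:kkl}

The argument is the standard one; see \cite[Chapter~9]{ODonnell14}.
Expand functions on $\{0,1\}^N$ in the orthonormal basis
$\chi_A(z)=(-1)^{\sum_{j\in A}z_j}$, where $\chi_A$ has degree $|A|$.

Bonami's inequality states that $\Ex q^4\le9^D(\Ex q^2)^2$ for every
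real function $q$ of degree at most $D$. It is trivial for constants,
and follows in general by induction on $N$. Write
$q=q_0+(-1)^{z_N}q_1$, where $q_0$ and $q_1$ do not depend on $z_N$
and have degrees at most $D$ and $D-1$. By Cauchy--Schwarz and
induction, $\Ex q_0^2q_1^2\le3^{2D-1}\Ex q_0^2\,\Ex q_1^2$. Therefore
\[
\Ex q^4=\Ex q_0^4+6\Ex q_0^2q_1^2+\Ex q_1^4
\le9^D(\Ex q_0^2+\Ex q_1^2)^2=9^D(\Ex q^2)^2 .
\]

Put $D=\lceil1/\gamma\rceil$ and $\tau=\gamma^2 9^{-D}$, and suppose
that $\Inf_j(f)<\tau$ for all $j$. The function
$f_j(z)=f(z)-f(z^j)=2\sum_{A\ni j}\hat f(A)\chi_A(z)$ takes values in
$\{0,\pm1\}$ and is non-zero with probability $\Inf_j(f)$. In
particular $\Inf(f)=4\sum_A|A|\hat f(A)^2$. Let $q_j$ be the part of
$f_j$ of degree at most $D$. The inequalities of H\"older and Bonami
give
\[
\|q_j\|_2^2=\Ex[q_jf_j]\le\|q_j\|_4\|f_j\|_{4/3}
\le3^{D/2}\|q_j\|_2\Inf_j(f)^{3/4},
\]
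so $\|q_j\|_2^2\le3^D\Inf_j(f)^{3/2}\le\gamma\Inf_j(f)$. Splitting the
non-empty sets $A$ according to whether $|A|\le D$, we get
\[
2\dev(f)\le4\Var f=4\sum_{A\ne\emptyset}\hat f(A)^2
\le\sum_j\|q_j\|_2^2+\frac{\Inf(f)}{D}\le2\gamma\Inf(f).
\]
This is the contrapositive of the theorem. \qed

\section{Proof of Theorem~\ref{thm:mis}}\label{app:mis}

We use a known induction on $t$; compare Farber \cite{Farber89} and
Alekseev \cite{Alekseev07}. If $t=1$ the graph has no edges, and we
list its vertex set. Let $t>1$. Order the vertices as $v_1,v_2,\dots$,
and let $H_i$ be the subgraph induced by the first $i$ of them. A
\emph{greedy scan} goes through vertices in this order and adds each
one that keeps the current set independent.

List the result of the greedy scan from the empty set. Next, for each
edge $v_jv_i$ with $j<i$, let $H_{ij}$ be $H_i$ with $v_i$, $v_j$ and
all their neighbors deleted. This graph is $(t-1)K_2$-free. For each
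set $J$ in its list, extend $J\cup\{v_i\}$ by a greedy scan of
$v_{i+1},v_{i+2},\dots$ and list the result. This produces at most
$1+\binom k2k^{2t-4}\le k^{2t-2}$ independent sets in $k^{O(t)}$ time.

Let $I$ be a maximal independent set and let
$I_i=I\cap\{v_1,\dots,v_i\}$. Whenever $I_i$ is maximal in $H_i$, it
arises from $I_{i-1}$ by the greedy rule. If this holds for every $i$,
then $I$ is the first set listed. Otherwise, take the largest $i$ such
that $I_{i-1}$ is not maximal in $H_{i-1}$, and let $v_j$, with $j<i$,
be a vertex that can be added to $I_{i-1}$. Since $I_i$ is maximal in
$H_i$, we must have $v_i\in I$, and $v_jv_i$ must be an edge. The set
$I_{i-1}$ lies in $H_{ij}$. It is maximal there, since a vertex of
$H_{ij}$ that could be added to it could also be added to $I_i$. All
steps after $i$ follow the greedy rule, so $I$ is listed with
$J=I_{i-1}$. \qed

\end{document}
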